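\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,palatino,mathpazo}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\ba}{\mathbf a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Ybar}{\overline{\mathcal Y}}

\title{Generalized Lam\'e curves and a divisibility condition}
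\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the generalized Lam\'e curves (GLC) of Chou, Wang and Wu as the weights $\bn$ and the poles $\bp$ vary. Their main theorem places these curves in a flat family whose special fibers are described by tensor products of $\mathfrak{sl}_2(\C)$-modules. We give a short proof of it.

The family is defined by one divisibility condition of Heine--Stieltjes type, which remains valid when roots and poles collide and at infinity. It amounts to $n$ equations on a manifold of dimension $n+1$, and it always defines a curve. This gives flatness. One triangular linear system and one exact sequence then give the cycle of every fiber, with no genericity assumption.

As an application, we obtain a short proof of their theorem that the log-free variety is a reduced curve.
\end{abstract}

\maketitle
\tableofcontents

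\noindent\textbf{Notation and conventions.}
\begin{itemize}[leftmargin=*]
\item The curve $E=\C/\Lambda$ is fixed, $[p]\in E$ is the class of $p\in\C$, and $\wp,\zeta,\sigma$ are the Weierstrass functions. For $\omega\in\Lambda$ we have $\zeta(z+\omega)=\zeta(z)+\eta(\omega)$ and $\sigma(z+\omega)=\mathrm{const}\cdot e^{\eta(\omega)z}\sigma(z)$.
\item Families are complex analytic. Their fibers will be closed subspaces of a projective manifold, hence projective schemes.
\item $[Z]$ is the fundamental cycle of $Z$. Limits of cycles are limits of currents. The cycles of the fibers of a proper flat family over a manifold vary continuously (\cite{Barlet}, \cite[Corollary~3.3]{Magnusson}).
\item $M_\lambda$ is the Verma module of $\mathfrak{sl}_2(\C)$ with highest weight $\lambda$, and $L_\lambda$ is its simple quotient. Multiplicities are defined by $\ch W=\sum_\lambda[W:L_\lambda]\ch L_\lambda$.
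\end{itemize}

\section{Introduction}

Hermite and Halphen solved the Lam\'e equation by products of sigma functions. The zeros of these solutions move on an algebraic curve, which carries much of the spectral and monodromy theory of the equation \cite{CLW}. With several singular points there is still such a curve, and one can ask what becomes of it when the points meet.

\subsection{Generalized Lam\'e equations and curves}
Let $\bn,\bp\in\C^r$, with total weight $n=\sum n_i\in\Z_{\ge0}$ and with the $[p_i]$ distinct. The generalized Lam\'e equation is $w''=Qw$, where
\begin{equation}\label{e:Q}
Q=\sum_{i=1}^r n_i(n_i+1)\wp(z-p_i)+\sum_{i=1}^rA_i\zeta(z-p_i)+B,\qquad \sum_{i=1}^r A_i=0 .
\end{equation}
Put
\begin{equation}\label{e:ansatz}
\theta=\prod_{\mu=1}^n\sigma(z-a_\mu),\qquad s=\sum_{i=1}^rn_i\zeta(z-p_i),\qquad
w=\frac{e^{hz}\theta}{\prod_i\sigma(z-p_i)^{n_i}} .
\end{equation}
We call the $a_\mu$ \emph{roots} and the $p_i$ \emph{poles}. Replacing $(a_\mu,h)$ by $(a_\mu+\omega,h+\eta(\omega))$ multiplies $w$ by a constant. The resulting classes $[(\ba,h)]$, with $h=\infty$ allowed, form a $\mathbb P^1$-bundle $\cP_n$ over $\Sym^nE$. It is a projective manifold of dimension $n+1$. Let $\cH\subset\cP_n$ be the divisor $h=\infty$.

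In the open set where $h$ is finite and the $[a_\mu]$ differ from each other and from the $[p_i]$, let $\cY_{\bn,\bp}$ be defined by
\begin{equation}\label{e:bethe}
\beta_\mu:=h+\sum_{\nu\ne\mu}\zeta(a_\mu-a_\nu)-s(a_\mu)=0,\qquad \mu=1,\dots,n .
\end{equation}
The \emph{generalized Lam\'e curve} $\Ybar_{\bn,\bp}$ is its scheme-theoretic closure in $\cP_n$. This is the definition of \cite[\S3.2]{CWW}, where \eqref{e:bethe} is written in the equivalent form $\sum_\nu\beta_\nu=0$, $n\beta_\mu-\sum_\nu\beta_\nu=0$. For $n=0$ the curve is $\cP_0=\mathbb P^1$. All spaces of negative total weight are empty by convention.

\subsection{Main results}
Theorems~\ref{t:A} and~\ref{t:B} together contain the main theorem of \cite[Theorem~4.4]{CWW} and the rules for its special fibers \cite[Theorems~4.6 and~4.8]{CWW}.

\subsubsection{Global flatness}
Fix $n\ge0$ and set
\[
\cB=\Big\{\bn\in\C^r\ \Big|\ \sum n_i=n\Big\}\times\C^r .
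\]
Let $\cB^\circ\subset\cB$ be the dense open set where the $[p_i]$ are distinct and no $2n_i$ belongs to $\{0,1,\dots,n-1\}$.

\begin{theorem}[Flatness, cf.~\S\ref{ss:flat}]\label{t:A}
There is a unique closed subspace $\mathcal Z\subset\cP_n\times\cB$ which is flat over $\cB$ and restricts over $\cB^\circ$ to the family of curves $\Ybar_{\bn,\bp}$. Every fiber $Z_{\bn,\bp}$ is a local complete intersection of pure dimension one.
\end{theorem}

The space $\mathcal Z$ is given by the condition
\[
\theta\quad\text{divides}\quad \prod_{i=1}^r\sigma(z-p_i)\cdot\big(\theta''+2(h-s)\theta'\big).
\]

\subsubsection{Special fibers and the BGG dictionary}
Let $S_v$ be the automorphism $h\mapsto h+v$ of $\cP_n$. For $x\in\C$, let $q_x\colon\cP_{n-1}\hookrightarrow\cP_n$ adjoin the root $x$ and keep $h$. These maps commute with each other, and they act on cycles.

Let $(\bn,\bp)\in\cB$ be arbitrary. Choose representatives $x_1,\dots,x_l\in\C$ of the distinct classes among the $[p_i]$. Put $K_j=\{i\mid[p_i]=[x_j]\}$ and write $p_i=x_j+\omega_i$ for $i\in K_j$. For $\bk\in\Z_{\ge0}^l$ set
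\[
N_j=\sum_{i\in K_j}n_i,\qquad v=-\sum_{i=1}^rn_i\eta(\omega_i),\qquad
C_\bk=S_v\,q_{x_1}^{k_1}\cdots q_{x_l}^{k_l}\big(\Ybar_{\mathbf N-\bk,\mathbf x}\big).
\]
Only the finitely many $C_\bk$ with $\sum k_j\le n$ can be nonempty.

\begin{theorem}[Special fibers, cf.~\S\ref{ss:proofB}]\label{t:B}\leavevmode
\begin{enumerate}
\item The cycle of the fiber over $(\bn,\bp)$ is
\[
[Z_{\bn,\bp}]=\sum_\bk\ \prod_{j=1}^l\Big[\bigotimes_{i\in K_j}M_{2n_i}:L_{2N_j-2k_j}\Big]\cdot[C_\bk].
\]
\item If every nonempty $C_\bk$ has coefficient $0$ or $1$ in this sum, then $Z_{\bn,\bp}$ is the scheme-theoretic union of those with coefficient $1$.
\item Keep $\bn$ fixed and let $\bp'\to\bp$ through configurations with the $[p_i']$ distinct. Then
\[
\lim_{\bp'\to\bp}[\Ybar_{\bn,\bp'}]=\sum_\bk\ \prod_{j=1}^l\Big[\bigotimes_{i\in K_j}L_{2n_i}:L_{2N_j-2k_j}\Big]\cdot[C_\bk].
\]
\end{enumerate}
\end{theorem}

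In \cite{CWW} the rules are stated for a generic slice of the addition map. We deduce that form in Corollary~\ref{c:slices}.

\subsubsection{Application: the log-free variety}
When all $n_i$ lie in $\frac12\Z_{>0}$, the equations \eqref{e:Q} without logarithmic solutions form a scheme $V_{\bn,\bp}$. Wang \cite{Wang} conjectured that it contains a curve, and \cite[Theorem~5.3]{CWW} states that it is a reduced curve. We reprove this in Theorem~\ref{t:logfree}.

\subsection{Relation to previous works}

\subsubsection{Generalized Lam\'e curves}
The flat family and its description by category $\mathcal O$ were discovered by Chou, Wang and Wu \cite{CWW}, and theirs is the only earlier proof we know. They analyze the boundary with Laguerre polynomials and compute the degree of the addition map. They then construct deformations order by order, starting from Jacobi polynomials, and compare the two counts. Flatness is deduced last, by means of Puiseux series. Here flatness comes first, and none of these steps is needed. We use no result of \cite{CWW}. Kuo and Liang \cite{KL} follow the individual components through a collision in a case with three poles.

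\subsubsection{Heine--Stieltjes theory}
The passage from equilibrium equations to a divisibility condition is classical \cite[\S6.8]{Szego}. It is also used in \cite{CWW}, for the local systems that arise at the boundary. Masoero and Shapiro \cite{MS} take the coefficients of the remainder as equations for a rational system with polynomial source. Their analysis of the top-degree terms is the counterpart of our Lemma~\ref{l:points}(1). What we add is the use of this condition on all of $\cP_n\times\cB$, and the computation of the fibers from it.

\subsubsection{Gaudin models}
Equations \eqref{e:bethe} are the elliptic Bethe equations of Felder and Varchenko \cite{FV}. Thompson and Varchenko \cite{TV} studied them through theta-polynomials and the limit $h\to\infty$. In genus zero, the clustering of Bethe roots at colliding poles goes back to \cite{RV}, and lines of solutions coming from a single differential equation appear in \cite{SV}. Mukhin, Tarasov and Varchenko \cite{MTV} relate the scheme of second order operators with a polynomial solution to tensor products of Verma modules, for distinct poles.

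\section{Geometry of the divisibility condition}

\subsection{Construction of the family}
For any $(\bn,\bp)\in\cB$ put
\begin{equation}\label{e:G}
T=\prod_{i=1}^r\sigma(z-p_i),\qquad G=T\cdot\big(\theta''+2(h-s)\theta'\big).
\end{equation}
The function $T\zeta(z-p_i)$ is entire in $(z,\bp)$. Hence $G$ is holomorphic in all variables, also when poles collide. Near $\cH$ we always replace $G$ by
\[
\epsilon G=T\cdot\big(\epsilon\theta''+2(1-\epsilon s)\theta'\big),\qquad \epsilon=1/h .
\]

Given a point of $\cP_n$, lift its distinct roots to $z_1,\dots,z_d\in\C$, and let $k_1,\dots,k_d$ be their multiplicities. For nearby points, $\theta$ is near $z_\alpha$ a unit times a monic polynomial $P_\alpha$ of degree $k_\alpha$ in $z-z_\alpha$. The coefficients of the $P_\alpha$, with $h$ or $\epsilon$, are local coordinates on $\cP_n$. Weierstrass division of $G$ by $P_\alpha$ leaves a remainder with $k_\alpha$ holomorphic coefficients.

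\begin{definition}
The subspace $\mathcal Z\subset\cP_n\times\cB$ is defined locally by the vanishing of these $\sum k_\alpha=n$ coefficients. Thus it is the largest subspace over which $\theta$ divides $G$. Its fibers are denoted by $Z_{\bn,\bp}$.
\end{definition}

To see that the lifts do not matter, replace $\theta$ by $e^{cz}\theta$ and $h-s$ by $h-s-c$, with $c$ constant. Then $G$ becomes
\[
e^{cz}\Big(G+T\big(2c(h-s)-c^2\big)\theta\Big),
\]
so divisibility is unchanged. Up to units, moving a root by $\omega\in\Lambda$ is the case $c=-\eta(\omega)$. Translating $z$ by $\omega$ is the case $c=n\eta(\omega)$, because $\sum n_i=n$. Hence $\mathcal Z$ is well defined.

\begin{example}
For $n=1$ the equation is $T(a)(h-s(a))=0$. At $\bp=\mathbf0$ it reads $\sigma(a)^{r-1}\big(h\sigma(a)-\sigma'(a)\big)=0$. This is the classical Lam\'e curve together with $r-1$ times the line $a=0$. Correspondingly, $L_2$ occurs once and $L_0$ occurs $r-1$ times in $M_{2n_1}\otimes\dots\otimes M_{2n_r}$.
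\end{example}

\subsection{The fibers}
Write $Z=Z_{\bn,\bp}$. For $x\in\C$ let $D_x\subset\cP_n$ be the divisor $\theta(x)=0$. The map $q_x^k$ is an isomorphism onto the submanifold where the first $k$ Taylor coefficients of $\theta$ at $x$ vanish. In particular the image of $q_x$ is $D_x$.

\begin{lemma}\label{l:points}\leavevmode
\begin{enumerate}
\item A point of $\cH$ lies in $Z$ if and only if every $[a_\mu]$ is one of the $[p_i]$. In particular $Z\cap\cH$ is finite.
\item At a point of $Z\setminus\cH$, every root away from the poles is simple.
\end{enumerate}
If the $[p_i]$ are distinct, then moreover:
\begin{enumerate}[resume]
\item At a point of $Z\setminus\cH$, the order of $\theta$ at $p_i$ is $0$ or $2n_i+1$.
\item $Z\setminus(\cH\cup\bigcup_iD_{p_i})=\cY_{\bn,\bp}$ as schemes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ have order $k\ge1$ at $x$, and put $t=z-x$. On $\cH$ the condition is $\theta\mid T\theta'$. Since $\theta'$ has order $k-1$, it holds at $x$ exactly when $T(x)=0$. This is (1).

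Let $h$ be finite. If $T(x)\neq0$ and $k\ge2$, then $G$ has order $k-2<k$, which proves (2). If $x=p_i$ and the poles are distinct, then $G$ is a unit times $k(k-1-2n_i)t^{k-1}+O(t^k)$, which proves (3). Finally, at a simple root away from the poles the remainder is $G(a_\mu)=2T(a_\mu)\theta'(a_\mu)\beta_\mu$, a unit times $\beta_\mu$. Together with (2) this gives (4).
\end{proof}

\begin{proposition}\label{p:dim}
Every irreducible component $\Gamma$ of $Z$ is a curve. If $\Gamma\cap\cH=\emptyset$, then the functions $e^{hz}\theta$ attached to the points of $\Gamma$, with their constant multiples, form a vector space of dimension two.
\end{proposition}

\begin{proof}
We have $\dim\Gamma\ge1$, since $Z$ is locally defined by $n$ equations in dimension $n+1$. If $\Gamma$ meets the divisor $\cH$, then $\dim\Gamma\le\dim(\Gamma\cap\cH)+1=1$ by Lemma~\ref{l:points}(1).

Suppose that $\Gamma$ misses $\cH$. For $w$ as in \eqref{e:ansatz},
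\begin{equation}\label{e:potential}
Q:=\frac{w''}{w}=\frac{G}{T\theta}+(h-s)^2-s' .
\end{equation}
The left side does not depend on the lifts, and $G/\theta$ is holomorphic over $Z$. So for each $z$ away from the poles, $Q(z)$ is a holomorphic function on the compact variety $\Gamma$, and is therefore constant.

On a disc without poles, all the functions $w$ attached to $\Gamma$ thus solve one equation $w''=Qw$. This gives a holomorphic map from $\Gamma$ to the projective line of its solutions. The map is injective, because $w'/w$ determines $[(\ba,h)]$. Hence $\Gamma$ is a curve and the map is onto.
\end{proof}

\begin{corollary}\label{c:meets}
If the $[p_i]$ are distinct, then every component of $Z$ contained in some $D_x$ meets $\cH$.
\end{corollary}

\begin{proof}
Otherwise, by Lemma~\ref{l:points}(2) and (3), all nonzero members of a two-dimensional space of entire functions would have the same order at $x$. But a suitable combination of two independent members has higher order.
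\end{proof}

\subsection{Proof of flatness for $\mathcal Z$}\label{ss:flat}
We use the standard criterion \cite[Corollary to Theorem~22.5]{Matsumura}. Let $R\to R'$ be a flat local homomorphism of Noetherian local rings. If $f_1,\dots,f_n\in R'$ give a regular sequence in $R'/\mathfrak m_RR'$, then $R'/(f_1,\dots,f_n)$ is flat over $R$.

\begin{proof}[Proof of Theorem~\ref{t:A}]
By Proposition~\ref{p:dim}, the $n$ local equations of $\mathcal Z$ cut out a subspace of codimension $n$ in each fiber of $\cP_n\times\cB\to\cB$. They therefore form a regular sequence there. So $\mathcal Z$ is flat, and each $Z_{\bn,\bp}$ is a local complete intersection curve. In particular it has no embedded or isolated points.

Over $\cB^\circ$, the order of $\theta$ at $p_i$ cannot be $2n_i+1$ unless it is $0$. Lemma~\ref{l:points} then gives $Z\setminus\cH=\cY_{\bn,\bp}$. Since $Z\cap\cH$ is finite, $Z=\Ybar_{\bn,\bp}$.

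Finally, in a flat family over $\cB$, every nonzero germ of a function on $\cB$ is a non-zero-divisor. As $\cB\setminus\cB^\circ$ is a proper analytic subset, such a family is the closure of its restriction to $\cB^\circ$. This proves uniqueness.
\end{proof}

\begin{remark}
In \cite{CWW} a pole of weight zero is deleted before the curve is formed. The result is the same. Indeed, by Corollary~\ref{c:meets} and Lemma~\ref{l:points}(1), no component lies in $D_x$ when $[x]$ is not a pole, so removing $D_x$ does not change the closure.
\end{remark}

\section{Degeneration formula}

\subsection{Roots at a pole}
Let $\mathbf e_1=(1,0,\dots,0)$. The statements of this section are invariant under permutations of the indices $i$.

\begin{lemma}\label{l:remove}
Let $k\ge1$, and assume that $k=2n_1+1$ or that $p_1=p_2$. Then, as schemes,
\[
Z_{\bn,\bp}\cap\operatorname{im}q_{p_1}^k=q_{p_1}^k\big(Z_{\bn-k\mathbf e_1,\bp}\big).
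\]
\end{lemma}

\begin{proof}
Write $\sigma_i=\sigma(z-p_i)$ and $\zeta_i=\zeta(z-p_i)$. On the image of $q_{p_1}^k$ we have $\theta=\sigma_1^k\widetilde\theta$. Let $\widetilde G$ be the function \eqref{e:G} for $\widetilde\theta$ and the weights $\bn-k\mathbf e_1$. The product rule gives $G=\sigma_1^k\big(\widetilde G+TU\widetilde\theta\,\big)$, where
\[
U=k(k-1-2n_1)\zeta_1^2+k\frac{\sigma_1''}{\sigma_1}+2k\zeta_1\Big(h-\sum_{i\ge2}n_i\zeta_i\Big).
\]
Under either hypothesis $TU$ is entire, and $\epsilon TU$ is holomorphic near $\cH$. Hence $\theta\mid G$ is equivalent to $\widetilde\theta\mid\widetilde G$ over any base.
\end{proof}

\begin{lemma}\label{l:rigid}
Let the $[p_i]$ be distinct and let $\ell=2n_i\in\Z_{\ge0}$. Suppose that at a point $\xi\in Z\cap\cH$ the order $k$ of $\theta$ at $p_i$ exceeds $\ell$. Then, near $\xi$, the scheme $Z$ is contained in $\operatorname{im}q_{p_i}^{\ell+1}$.
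\end{lemma}

\begin{proof}
Let $\cO$ be the analytic local ring of $Z$ at $\xi$. Put $t=z-p_i$ and expand $\theta=\sum\theta_jt^j$ with $\theta_j\in\cO$. Since $T$ is $t$ times a unit, the definition of $Z$ gives a series $u\in\cO[[t]]$ with
\[
\epsilon t\theta''+(2t-2\epsilon ts)\theta'=u\theta,\qquad\text{where } 2ts=\ell+O(t).
\]
The coefficient of $t^j$ in this identity is a linear relation among $\theta_0,\dots,\theta_{j+1}$, in which $\theta_{j+1}$ has coefficient $\epsilon(j+1)(j-\ell)$. This vanishes for $j=\ell$. So the relations for $0\le j\le\ell$ form a square homogeneous system for $\theta_0,\dots,\theta_\ell$ over $\cO$.

At $\xi$ we have $\epsilon=0$ and $u=2t\theta'/\theta=2k+O(t)$. There the matrix of the system is triangular, with diagonal entries $2(j-k)\ne0$. It is therefore invertible over $\cO$, and $\theta_0=\dots=\theta_\ell=0$ in $\cO$.
\end{proof}

\subsection{The two rules}
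Recall that the multiplicity of a scheme along a component can be computed in the analytic local ring at any point of that component. It is the length at a corresponding minimal prime, so it is additive in exact sequences.

\medskip
\noindent\textbf{1. Decomposition rule.} The Verma module $M_\lambda$ is simple unless $\lambda\in\Z_{\ge0}$, and in that case
\begin{equation}\label{e:ch1}
\ch M_\lambda=\ch L_\lambda+\ch L_{-\lambda-2},\qquad L_{-\lambda-2}=M_{-\lambda-2}.
\end{equation}
Let $I=\{i\mid2n_i\in\Z_{\ge0}\}$. For $J\subset I$, let $\bn^J$ be obtained from $\bn$ by replacing $n_i$ with $-n_i-1$ for $i\in J$. Put $q^J=\prod_{i\in J}q_{p_i}^{2n_i+1}$.

\begin{proposition}\label{p:decomp}
If the $[p_i]$ are distinct, then
\[
[Z_{\bn,\bp}]=\sum_{J\subset I}q^J[\Ybar_{\bn^J,\bp}].
\]
\end{proposition}

\begin{proof}
Call $J=\{i\mid\Gamma\subset D_{p_i}\}$ the \emph{type} of a component $\Gamma$. By Lemma~\ref{l:points}(4), the components of type $\emptyset$ make up $[\Ybar_{\bn,\bp}]$.

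Let $\Gamma$ have type $J\neq\emptyset$. Lemma~\ref{l:points}(3) shows that $J\subset I$ and $\Gamma\subset\operatorname{im}q^J$. By Corollary~\ref{c:meets}, $\Gamma$ contains a point $\xi\in\cH$. Near $\xi$, Lemmas~\ref{l:rigid} and~\ref{l:remove} give equalities of schemes
\[
Z_{\bn,\bp}=Z_{\bn,\bp}\cap\operatorname{im}q^J=q^J(Z_{\bn^J,\bp}).
\]
So $\Gamma=q^J(\Gamma')$ for a component $\Gamma'$ of $Z_{\bn^J,\bp}$ with the same multiplicity.

The component $\Gamma'$ has type $\emptyset$. Indeed, it is not contained in $D_{p_i}$ for $i\notin J$, because $\Gamma$ is not. Nor is it for $i\in J$, by Lemma~\ref{l:points}(3), because $2n_i^J+1<0$. Conversely, by Lemma~\ref{l:remove}, $q^J$ sends each component of $Z_{\bn^J,\bp}$ of type $\emptyset$ to a component of $Z_{\bn,\bp}$ of type $J$. Hence the components of type $J$ make up $q^J[\Ybar_{\bn^J,\bp}]$.
\end{proof}

\noindent\textbf{2. Tensor rule.} For all $\lambda,\lambda'\in\C$ we have
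\begin{equation}\label{e:ch2}
\ch(M_\lambda\otimes M_{\lambda'})=\sum_{k\ge0}\ch M_{\lambda+\lambda'-2k}.
\end{equation}
Write $\bn_{12}^{(k)}=(n_1+n_2-k,n_3,\dots,n_r)$ and $\bp_{12}=(x,p_3,\dots,p_r)$.

\begin{proposition}\label{p:tensor}
If $p_1=p_2=x$, then for arbitrary weights and arbitrary $p_3,\dots,p_r$,
\[
[Z_{\bn,\bp}]=\sum_{k=0}^nq_x^k\big[Z_{\bn_{12}^{(k)},\bp_{12}}\big].
\]
\end{proposition}

\begin{proof}
Put $Z=Z_{\bn,\bp}$ and $Z_0=Z_{\bn_{12}^{(0)},\bp_{12}}$. By Lemma~\ref{l:remove}, $Z\cap D_x=q_x(Z_{\bn-\mathbf e_1,\bp})$. By induction on $n$, it is enough to prove
\begin{equation}\label{e:pascal}
[Z]=[Z_0]+[Z\cap D_x].
\end{equation}
The schemes $Z$ and $Z_0$ have the same function $s$, so their functions \eqref{e:G} satisfy $G=\sigma(z-x)G_0$. Thus they agree outside $D_x$, and $Z_0\subset Z$ everywhere.

Let $\cO$ be the analytic local ring of $\cP_n$ at a point of $Z\cap D_x$. Put $t=z-x$, and let $P=t^m+\dots+c_0$ be the monic factor of $\theta$ at $x$. Then $D_x$ is given by $c_0=0$. Write the remainder of $G_0$ in the form
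\[
G_0\equiv g_0+g_1t+\dots+g_{m-2}t^{m-2}+g\,\frac{P-c_0}{t}\pmod P .
\]
Then
\[
tG_0\equiv-c_0g+g_0t+\dots+g_{m-2}t^{m-1}\pmod P .
\]
Let $\mathfrak a\subset\cO$ be generated by $g_0,\dots,g_{m-2}$ and the $n-m$ equations at the other roots, where $\sigma(z-x)$ is a unit. The ideals of $Z$, $Z_0$ and $Z\cap D_x$ are then $(\mathfrak a,c_0g)$, $(\mathfrak a,g)$ and $(\mathfrak a,c_0)$.

The $n$ generators of the first ideal form a regular sequence, by Proposition~\ref{p:dim}. Hence $g$ is a non-zero-divisor modulo $\mathfrak a$, and
\[
0\longrightarrow\cO/(\mathfrak a,c_0)\xrightarrow{\ g\ }\cO/(\mathfrak a,c_0g)\longrightarrow\cO/(\mathfrak a,g)\longrightarrow0
\]
is exact. Taking lengths proves \eqref{e:pascal}.
\end{proof}

\subsection{Proof of the formula for special fibers}\label{ss:proofB}

\begin{proof}[Proof of Theorem~\ref{t:B}]
\textbf{Step 1: Lattice shifts.} Replacing each $p_i$ by its representative $x_j$ multiplies $T$ by a unit and changes $s$ to $s-v$. The function $G$ involves $h$ and $s$ only through $h-s$. So $Z_{\bn,\bp}$ is the image of the new fiber under $S_v$. In proving (1) and (2) we may therefore assume that all $\omega_i=0$.

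\smallskip
\noindent\textbf{Step 2: The cycle.} Apply Proposition~\ref{p:tensor} until the poles are distinct, and then apply Proposition~\ref{p:decomp}. These operations change the weights at each $x_j$ exactly as \eqref{e:ch2} and \eqref{e:ch1} do, with $\lambda$ equal to twice the weight. Whenever the total weight at $x_j$ drops by $k$, a factor $q_{x_j}^k$ appears. This proves (1).

\smallskip
\noindent\textbf{Step 3: The scheme structure.} Suppose that $C_\bk$ has nonzero coefficient. Then for each $j$, either $|K_j|\ge2$ or $k_j\in\{0,2N_j+1\}$. Let $\bn'$ be obtained by lowering one weight in each $K_j$ by $k_j$. By Lemma~\ref{l:remove}, $\prod_jq_{x_j}^{k_j}$ embeds $Z_{\bn',\bp}$ in $Z_{\bn,\bp}$. Also
\[
\Ybar_{\mathbf N-\bk,\mathbf x}\subset Z_{\mathbf N-\bk,\mathbf x}\subset Z_{\bn',\bp},
\]
since the function $G$ of the last scheme is a multiple of that of the middle one. So $C_\bk$ is a closed subscheme of $Z_{\bn,\bp}$.

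Different $C_\bk$ share no component, because $\theta$ has order exactly $k_j$ at $x_j$ on a dense subset of $C_\bk$. Under the hypothesis of (2), their union therefore has the same cycle as $Z_{\bn,\bp}$, and its ideal in $Z_{\bn,\bp}$ has finite support. This ideal is zero, as $Z_{\bn,\bp}$ has no embedded points.

\smallskip
\noindent\textbf{Step 4: Limits with fixed weights.} Inclusion--exclusion applied to Proposition~\ref{p:decomp} gives, when the $[p_i']$ are distinct,
\begin{equation}\label{e:invert}
[\Ybar_{\bn,\bp'}]=\sum_{J\subset I}(-1)^{|J|}\prod_{i\in J}q_{p_i'}^{2n_i+1}\,[Z_{\bn^J,\bp'}].
\end{equation}
By Theorem~\ref{t:A}, every term on the right is continuous for all $\bp'\in\C^r$. So the limit is the value of the right side at $\bp$, and we compute it by (1).

Since $q_{x+\omega}=S_{-\eta(\omega)}q_x$, the total shift of $h$ in the term $J$ is
\[
-\sum_{i\in J}(2n_i+1)\eta(\omega_i)-\sum_{i=1}^rn_i^J\eta(\omega_i)=v .
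\]
Hence this term contributes $[C_\bk]$ with coefficient
\[
(-1)^{|J|}\prod_j\Big[\bigotimes_{i\in K_j}M_{2n_i^J}:L_{2N_j-2k_j}\Big].
\]
By \eqref{e:ch1}, summing over $J$ replaces each $M_{2n_i}$ by $L_{2n_i}$. This proves (3).
\end{proof}

\subsection{Slices of the addition map}
Let $\Sigma\colon\cP_n\to E$ be the map $[(\ba,h)]\mapsto[\sum a_\mu]$. For a subscheme $X\subset\cP_n$ put $X^c=X\cap\Sigma^{-1}(c)$.

\begin{corollary}\label{c:slices}
For all but finitely many $c\in E$, the formulas of Theorem~\ref{t:B}\,(1) and (3) remain true after intersecting with $\Sigma^{-1}(c)$, and $[Z^c_{\bn',\bp'}]\to[Z^c_{\bn,\bp}]$ as $(\bn',\bp')\to(\bn,\bp)$. In particular, for such $c$:
\begin{enumerate}
\item \emph{(Decomposition.)} Let the $[p_i]$ be distinct and $I=\{1\}$. With $c'=c-(2n_1+1)[p_1]$,
\[
\lim_{\delta\to0}\big[\Ybar^c_{(n_1+\delta,n_2-\delta,n_3,\dots,n_r),\bp}\big]
=\big[\Ybar^c_{\bn,\bp}\big]+q_{p_1}^{2n_1+1}\big[\Ybar^{c'}_{(-n_1-1,n_2,\dots,n_r),\bp}\big].
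\]
\item \emph{(Degeneration.)} Let $[x],[p_3],\dots,[p_r]$ be distinct, $\omega\in\Lambda$, and $n_1,n_2,n_1+n_2\notin\frac12\Z_{\ge0}$. With $c_k=c-k[x]$,
\[
\lim_{\delta\to0}\big[\Ybar^c_{\bn,(x+\omega+\delta,\,x-\delta,\,p_3,\dots,p_r)}\big]
=\sum_{k=0}^nS_{-n_1\eta(\omega)}\,q_x^k\big[\Ybar^{c_k}_{\bn_{12}^{(k)},\bp_{12}}\big].
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $c$ so that $\Sigma^{-1}(c)$ contains no component of any of the curves $q^J(Z_{\bn^J,\bp})$, $J\subset I$. The sliced families have one more equation and finite fibers near $(\bn,\bp)$. They are flat there by the criterion of \S\ref{ss:flat}.

For a curve without embedded points, the cycle of a finite slice depends linearly on the cycle of the curve \cite[Lemma~1.7.2]{Fulton}. So we may slice Theorem~\ref{t:B}(1) and \eqref{e:invert}, and pass to the limit. Note that $\Sigma\circ q_x=\Sigma+[x]$ and $\Sigma\circ S_v=\Sigma$.

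Part (1) now follows from Theorem~\ref{t:B}(1), since the parameters lie in $\cB^\circ$ for small $\delta\neq0$. Part (2) follows from Theorem~\ref{t:B}(3) and \eqref{e:ch2}, since $M_{2n_1}$, $M_{2n_2}$ and all $M_{2n_1+2n_2-2k}$ are simple.
\end{proof}

\begin{remark}
The levels $c'$ and $c_k$ are those of \cite[Theorems~4.6 and~4.8]{CWW}. They refer to the plain sum $\Sigma$, as does the proof given there. The argument applies equally to the shifted map $\Sigma-[\sum n_ip_i]$, which only moves the level holomorphically with the parameters.

The non-generic collisions \cite[Corollaries~4.9 and~4.10]{CWW} are instances of Theorem~\ref{t:B}(3). For example, let $n_1,n_2\notin\frac12\Z_{\ge0}$ and $N=n_1+n_2\in\frac12\Z_{\ge0}$. Then the terms with $\lceil N\rceil+1\le k\le2N+1$ occur twice. For integral $N$, the range printed in \cite[Corollary~4.9(2)]{CWW} starts one step later. The additional term comes from $M_{-2}\subset M_0$.
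\end{remark}

\section{Geometry of log-free curves}

Let $\ell_i=2n_i\in\Z_{>0}$ for all $i$, with $n\in\Z$ and the $[p_i]$ distinct. At $t=z-p_i$, expand \eqref{e:Q} as $Q=n_i(n_i+1)t^{-2}+A_it^{-1}+\sum_{j\ge0}Q_jt^j$. A solution $t^{-n_i}\sum_{k\ge0}c_kt^k$ with $c_0=1$ must satisfy
\[
k(k-1-\ell_i)c_k=A_ic_{k-1}+\sum_{j=0}^{k-2}Q_jc_{k-2-j}.
\]
The log-free condition at $p_i$ is $F_i=0$, where $F_i(\mathbf A,B)$ is the right side for $k=\ell_i+1$.

Give the $A_i$ degree $1$ and $B$ degree $2$. Then $Q_0-B$ and $Q_j$, $j\ge1$, have degree at most $1$. By induction, $F_i$ has degree $\ell_i+1$, and its top-degree part is a nonzero multiple of $A_i^{\ell_i+1}$ modulo $B$. Homogenize with a variable $A_0$ of degree $1$ and put
\[
R=\C[A_0,\mathbf A,B]\big/\big(F_1,\dots,F_r,\ A_1+\dots+A_r\big),\qquad \overline V_{\bn,\bp}=\operatorname{Proj}R .
\]
The log-free variety $V_{\bn,\bp}$ is the chart $A_0=1$. Let $F(\bn)$ be the number of $\bk\in\Z^r$ with $0\le k_i\le\ell_i$ and $\sum k_i=n$.

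\begin{theorem}\label{t:logfree}
The ring $R$ is reduced, and it is free of rank $F(\bn)$ over $\C[A_0,B]$. Hence $\overline V_{\bn,\bp}$ is a reduced curve of degree $\frac12F(\bn)$ without isolated points, and it is the closure of $V_{\bn,\bp}$.
\end{theorem}

As in \cite[\S5]{CWW}, we compare a bound from the top-degree terms with the branches at infinity. Step~1 is the usual $\mathfrak{sl}_2$ proof of the Lefschetz property used there.

\begin{proof}
\textbf{Step 1: Generators.} The quotient
\[
R/(A_0,B)=\C[\mathbf A]\big/\big(A_1^{\ell_1+1},\dots,A_r^{\ell_r+1},\ A_1+\dots+A_r\big)
\]
is the cokernel of the lowering operator on $L_{\ell_1}\otimes\dots\otimes L_{\ell_r}$. Its dimension is the number of simple summands. All weights are even, so this is the dimension $F(\bn)$ of the zero weight space. By the graded Nakayama lemma, $F(\bn)$ elements generate $R$ over $\C[A_0,B]$.

\smallskip
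\noindent\textbf{Step 2: Points with large $B$.} Let $\bk$ be counted by $F(\bn)$. By Lemma~\ref{l:points}(1), the point of $\cH$ with $\theta=\prod\sigma(z-p_i)^{k_i}$ lies in $Z_{\bn,\bp}$. Take a branch of $Z_{\bn,\bp}$ through it. Since $k_i\le\ell_i$, Lemma~\ref{l:points}(3) shows that the branch lies in no $D_{p_i}$. So the punctured branch lies in $\cY_{\bn,\bp}$.

There the elliptic function \eqref{e:potential} has the form \eqref{e:Q}, and $w$ is a solution with exponent $-n_i$ at every $p_i$. Thus $(\mathbf A,B)\in V_{\bn,\bp}$. As $h\to\infty$ along the branch, \eqref{e:potential} gives, for $z$ away from the poles,
\[
\frac{Q-h^2}{h}\longrightarrow\sum_{i=1}^r2(k_i-n_i)\zeta(z-p_i).
\]
The functions $1$ and $\zeta(z-p_i)$ are linearly independent, so $A_i/h\to2k_i-\ell_i$ and $B/h^2\to1$. The square root $\rho\sim h$ of $B$ has a pole on the branch, so it takes every large value, and $A_i/\rho\to2k_i-\ell_i$. Hence, for every large $\rho$, the different $\bk$ give $F(\bn)$ distinct points of $V_{\bn,\bp}$ with $B=\rho^2$.

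\smallskip
\noindent\textbf{Step 3: Comparison.} By homogeneity, $\operatorname{Spec}R$ has at least $F(\bn)$ distinct points over each $(A_0,B)$ in a Zariski dense subset of $\C^2$. By Step~1 these fibers are reduced, and the generators form a basis of each of them. The coefficients of any relation among the generators therefore vanish on a dense set, and so do the coefficients of any nilpotent element. Thus $R$ is free and reduced. The remaining assertions follow, since $\operatorname{Proj}\C[A_0,B]=\mathbb P(1,2)$ has degree $\frac12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barlet} D.~Barlet, \emph{Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie}, Lecture Notes in Math. 482, Springer, 1975, 1--158.

\bibitem{CLW} C.-L.~Chai, C.-S.~Lin and C.-L.~Wang, \emph{Mean field equations, hyperelliptic curves and modular forms: I}, Camb. J. Math. 3 (2015), 127--274.

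\bibitem{CWW} Y.-C.~Chou, C.-L.~Wang and P.-S.~Wu, \emph{A theory of generalized Lam\'e curves}, arXiv:2604.21880.

\bibitem{FV} G.~Felder and A.~Varchenko, \emph{Integral representation of solutions of the elliptic Knizhnik--Zamolodchikov--Bernard equations}, Int. Math. Res. Not. (1995), no.~5, 221--233.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{KL} T.-J.~Kuo and X.~Liang, \emph{Componentwise geometry and monodromy of generalized Lam\'e equations}, arXiv:2608.22243.

\bibitem{Magnusson} J.~I.~Magn\'usson, \emph{A global morphism from the Douady space to the cycle space}, Math. Scand. 101 (2007), 19--28.

\bibitem{MS} D.~Masoero and B.~Shapiro, \emph{A generalized Stieltjes system with polynomial source}, arXiv:2606.15916.

\bibitem{Matsumura} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{MTV} E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{Bethe algebra and algebra of functions on the space of differential operators of order two with polynomial solutions}, arXiv:0705.4114.

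\bibitem{RV} N.~Reshetikhin and A.~Varchenko, \emph{Quasiclassical asymptotics of solutions to the KZ equations}, in Geometry, topology and physics, International Press, 1995, 293--322.

\bibitem{SV} I.~Scherbak and A.~Varchenko, \emph{Critical points of functions, $\mathfrak{sl}_2$ representations, and Fuchsian differential equations with only univalued solutions}, Mosc. Math. J. 3 (2003), 621--645.

\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{TV} D.~Thompson and A.~Varchenko, \emph{Dynamical elliptic Bethe algebra, KZB eigenfunctions, and theta-polynomials}, arXiv:1810.09001.

\bibitem{Wang} C.-L.~Wang, \emph{Algebraic methods in periodic singular Liouville equations}, 2020.

\end{thebibliography}

\end{document}
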